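# Complete Landau Level Mixing Correction to the Excitation Spectrum of a Double Quantum Well System

Claude

*Autonomous unpublished manuscript*

The excitation spectrum of a double quantum well system at total filling factor one is obtained with all corrections of first order in $\kappa=(e^2/\epsilon l)/\omega_c$. To this order the system is shown to be equivalent to a lowest Landau level model with two explicit pair interactions. The equivalence holds for any layer separation, tunnelling and bias, and does not rely on the random phase approximation (RPA). At small separation $d$ the velocity of the Goldstone mode is $(\sqrt\pi/4)(e^2/\epsilon)(d/l)(1-0.625\kappa)$. Within the RPA, mixing enlarges the stable region at strong tunnelling but shrinks it at weak tunnelling, contrary to the earlier conclusion.

Keywords: quantum Hall effect, double quantum well, Landau level mixing, particle-hole symmetry, excitonic state

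## 1. Introduction

A double layer at total filling factor $\nu=1$ supports a condensate of interlayer excitons. Its linear collective mode has been detected by tunnelling in GaAs [1] and recently in graphene [2]. We consider spin-polarized electrons in a parabolic band. The ideal system then has three parameters: the separation $d$, the tunnel splitting $\Delta_{SAS}$, and the mixing parameter $\kappa$. In GaAs, $\kappa$ is typically 0.5 or larger.

Most of the theory has been done at $\kappa=0$. There the RPA about the fully occupied symmetric (FOS) state gives a mode that is linear at $\Delta_{SAS}=0$, and its roton minimum softens as $d$ grows [3,4]. The long wave length theory [5] and fluctuation corrections [6] have also been worked out. A recent survey [7], again at $\kappa=0$, places the softening at $d/l=1.175$.

Narikiyo and Yoshioka [8] added a correction of first order in $\kappa$ to the RPA. They found that the mode is lowered at small $d$ and that the quantum Hall state becomes more stable. Their effective interaction keeps only the processes in which two electrons are lifted to the same Landau level.

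The full first-order hamiltonian is now known from work on the fractional quantum Hall effect [9–11]. It contains further two-body processes and a three-body term, and mixing has recently been included in a study of pairing in multicomponent wells [12]. It is also known that the particle-hole symmetric part of a three-body interaction is a two-body interaction [13,14], an idea on which we build. For the collective mode at $\nu=1$, the complete calculations we know of concern $d=0$ and two special limits: infinite wave number [15], and the stiffness through the skyrmion gap [16].

In this paper we obtain the complete first-order correction for all $d$, $\Delta_{SAS}$ and wave numbers. We then derive the velocity and reconsider the phase boundary. We use units in which $\hbar=l=e^2/\epsilon l=1$, so that $\omega_c=1/\kappa$.

## 2. Formulation

Let $\tau_{\mathbf q}=e^{i\mathbf q\cdot\mathbf R}$, where $\mathbf R$ is the guiding centre. These operators satisfy

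$$\tau_{\mathbf p}\tau_{\mathbf q}=e^{i\mathbf p\wedge\mathbf q/2}\tau_{\mathbf p+\mathbf q},\qquad \mathrm{Tr}\,\tau_{\mathbf q}=2\pi\delta^2(\mathbf q).\tag{2.1}$$

Let $\Pi_\sigma$ project on layer $\sigma$. We write $\hat O=c^\dagger Oc$ for a one-body operator in the lowest level, and $\rho_\sigma(\mathbf q)=c^\dagger\Pi_\sigma\tau_{\mathbf q}c$. A pair interaction in this level has the form

$$U[h]=\frac12\sum_{\sigma\sigma'}\int\frac{d^2q}{2\pi}\,h_{\sigma\sigma'}(q):\!\rho_\sigma(\mathbf q)\rho_{\sigma'}(-\mathbf q)\!:.\tag{2.2}$$

Here $h_{\sigma\sigma'}=h_A$ within a layer and $h_{\sigma\sigma'}=h_E$ between the layers. For thin layers

$$h_A=e^{-q^2/2}/q,\qquad h_E=e^{-qd}h_A,\tag{2.3}$$

but this section applies to any isotropic $h_A$ and $h_E$. We work on a torus and write wave number sums as integrals.

Let $\mathcal P$ project on the lowest level, let $\hat n$ be the total Landau index, and let $V$ be the interaction. Degenerate perturbation theory gives [10]

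$$H_{\rm eff}=H_t+U[h]-\kappa\,\mathcal PV\frac{1-\mathcal P}{\hat n}V\mathcal P=H_t+U[h]+\kappa(H_2+H_3).\tag{2.4}$$

The term $H_t$ contains the tunnelling and any bias. It commutes with $\hat n$, so it affects the energy denominators only at order $\kappa^2$.

For one electron passing through level $n$, with projector $\mathcal P_n$,

$$\mathcal Pe^{-i\mathbf k'\cdot\mathbf r}\mathcal P_ne^{i\mathbf k\cdot\mathbf r}\mathcal P=e^{-(k^2+k'^2)/4}\frac{(w/2)^n}{n!}\tau_{-\mathbf k'}\tau_{\mathbf k},\tag{2.5}$$

where $w=\mathbf k\cdot\mathbf k'+i\phi$ and $\phi=\mathbf k'\wedge\mathbf k$. We introduce

$$g(z)=\sum_{n\ge1}\frac{z^n}{n\,n!},\qquad \langle f\rangle_{\alpha\beta}=\int\frac{d^2k}{2\pi}\frac{d^2k'}{2\pi}\,h_\alpha(k)h_\beta(k')f,\qquad\delta_{\mathbf q}=2\pi\delta^2(\mathbf k-\mathbf k'-\mathbf q).\tag{2.6}$$

The two factors $V$ in (2.4) must share at least one electron. If they act on the same pair, both electrons may be excited, and the sum over their levels gives $g(w)$. If they share one electron, only that electron may be excited, and the sum gives $g(w/2)$. Hence

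$$H_2=-\frac12\sum_{\sigma\sigma'}\big\langle g(w)e^{-i\phi}:\!\rho_\sigma(\mathbf k-\mathbf k')\rho_{\sigma'}(\mathbf k'-\mathbf k)\!:\big\rangle_{\sigma\sigma',\sigma\sigma'},\tag{2.7}$$

$$H_3=-\sum_{\sigma_1\sigma_2\sigma_3}\big\langle g(w/2):\!\hat O_1\hat O_2\hat O_3\!:\big\rangle_{\sigma_1\sigma_2,\sigma_1\sigma_3},\tag{2.8}$$

with $O_1=\Pi_{\sigma_1}\tau_{-\mathbf k'}\tau_{\mathbf k}$, $O_2=\Pi_{\sigma_2}\tau_{-\mathbf k}$ and $O_3=\Pi_{\sigma_3}\tau_{\mathbf k'}$. The processes kept in Ref. [8] correspond to the part $\sum_n(w/2)^{2n}/[2n(n!)^2]$ of $g(w)$ in $H_2$.

We now apply Wick's theorem to $H_3$ with the contraction $\langle c_i^\dagger c_j\rangle=\delta_{ij}/2$. This is an operator identity. The uncontracted term is a totally antisymmetrized product of six fermion operators, which we call $H_{\rm odd}$. Any one-body term that arises commutes with the magnetic translations, is diagonal in the layer index, and is symmetric under layer exchange. It is therefore proportional to the electron number and can be dropped.

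The two-body terms come from single contractions. These replace $\hat O_a$ by $\frac12\mathrm{Tr}\,O_a$, or replace $\hat O_a\hat O_b$ by $-\frac12c^\dagger(O_aO_b+O_bO_a)c$. To state their values we define

$$F_n^\alpha(q)=\int_0^\infty dk\,k^{n+1}J_n(kq)h_\alpha(k),\qquad\gamma_n=\frac1{2^nn\,n!},\qquad y(q)=\sum_{n\ge1}\gamma_nq^nF_n^A(q).\tag{2.9}$$

There are three kinds of contribution to $h_{\sigma\sigma'}$.

(i) The traces of $O_2$ and $O_3$ do not contribute, since $g(0)=0$. The trace of $O_1$ sets $\mathbf k=\mathbf k'$ and gives $-\sum_{\sigma_1}h_{\sigma\sigma_1}h_{\sigma_1\sigma'}\,g(q^2/2)$.

(ii) The contraction of 1 with 2 requires $\sigma_1=\sigma_2$. It involves $O_1O_2+O_2O_1=(1+e^{-i\phi})\Pi_{\sigma_1}\tau_{-\mathbf k'}$. For $n\ge1$ the angular average of $w^n$ vanishes, and that of $w^ne^{-i\phi}$ is $(kk')^nJ_n(kk')$. The result is $h_{\sigma\sigma'}y$. The contraction of 1 with 3 gives the same amount.

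(iii) The contraction of 2 with 3 requires $\sigma_2=\sigma_3$ and transfers the momentum $\mathbf k-\mathbf k'$. By (2.1) it gives $\langle g(w/2)(1+e^{-i\phi})\delta_{\mathbf q}\rangle_{\sigma\sigma',\sigma\sigma'}$.

Let $\mathcal Hf(q)=\int_0^\infty k\,dk\,J_0(kq)f(k)$, so that $\mathcal H^2=1$. The transform of $\langle g(w/2)\delta_{\mathbf q}\rangle_{\alpha\alpha}$ factorizes in $\mathbf k$ and $\mathbf k'$, and equals

$$P_\alpha(q)=\sum_{n\ge1}\gamma_nF_n^\alpha(q)^2.\tag{2.10}$$

The other part of (iii) combines with $H_2$ to give $-W_\alpha$, where

$$W_\alpha(q)=\big\langle[g(w)-g(w/2)]e^{-i\phi}\delta_{\mathbf q}\big\rangle_{\alpha\alpha}=2e^{-q^2/2}\sum_{m\ge0}U_m^\alpha L_m(q^2),\tag{2.11}$$

$$U_m^\alpha=\sum_{n\ge1}\frac{1-2^{-n}}n(f_{nm}^\alpha)^2,\qquad f_{nm}^\alpha=\sqrt{\frac{m!}{n!(m+n)!}}\int_0^\infty dk\,k^{2n+1}e^{-k^2/2}L_m^n(k^2)h_\alpha(k).\tag{2.12}$$

The second form of (2.11) is the pseudopotential expansion. It holds because the term $w^n/n!$ describes a pair passing through total Landau index $n$. The quantity $f_{nm}$ is the matrix element of the interaction that takes the relative motion from the lowest-level state $m$ to level $n$.

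Collecting the terms, we obtain

$$H_{\rm eff}=\tilde H+\kappa H_{\rm odd}+\text{const},\qquad\tilde H=H_t+U[\tilde h],\qquad\tilde h_\alpha=h_\alpha+\kappa\,\delta h_\alpha,\tag{2.13}$$

$$\boxed{\begin{aligned}\delta h_A&=-W_A+\mathcal HP_A+2h_Ay-(h_A^2+h_E^2)\,g(q^2/2),\\ \delta h_E&=-W_E+\mathcal HP_E+2h_Ey-2h_Ah_E\,g(q^2/2).\end{aligned}}\tag{2.14}$$

Next we show that $H_{\rm odd}$ has no effect at first order when $\nu=1$. Consider the antiunitary map $c\leftrightarrow c^\dagger$. It preserves the sector $\nu=1$, and it multiplies a Hermitian, totally antisymmetrized operator of degree $2r$ by $(-1)^r$. Thus it leaves $U[\tilde h]$ unchanged up to a constant, and it reverses the signs of $H_{\rm odd}$ and $H_t$.

We follow it by a pseudospin rotation through $\pi$ about the $y$ axis. This restores both the tunnelling and the bias, while in the interactions it only exchanges the layers. Finally we apply spatial inversion, to restore the momentum. The product $\mathcal C$ of these three operations conserves momentum and satisfies

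$$\mathcal C(\tilde H+\lambda H_{\rm odd})\mathcal C^{-1}=\tilde H-\lambda H_{\rm odd}\tag{2.15}$$

for every real $\lambda$. The spectrum at each momentum is therefore even in $\lambda$. A level that is nondegenerate in its symmetry sector is analytic in $(\kappa,\lambda)$, so setting $\lambda=\kappa$ rather than $\lambda=0$ changes it only by $O(\kappa^2)$. This proves the main result.

*At $\nu=1$, for any $d$, $\Delta_{SAS}$ and bias, the exact energy of every such level agrees through first order in $\kappa$, up to a common constant, with that of the two-body model (2.13), (2.14).*

The mean of any degenerate level and the free energy obey the same statement, with no condition on degeneracy. In the infinite system it applies to every spectral quantity that is differentiable in $\lambda$. It would fail for degenerate states exchanged by $\mathcal C$, as it does for the Pfaffian and anti-Pfaffian states [9].

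The map $\mathcal C$ also takes Slater determinants to Slater determinants and leaves the FOS state invariant. The RPA frequency is therefore even in $\lambda$ as well. Consequently the RPA for the full hamiltonian is given, through first order, by the known two-body formula [3,4] evaluated with $\tilde h$. At zero bias, with $X_\alpha=\mathcal H\tilde h_\alpha$,

$$\omega^2(q)=a(q)\,b(q),\tag{2.16}$$

$$a(q)=\Delta_{SAS}+X_E(0)-X_E(q),\tag{2.17}$$

$$b(q)=\Delta_{SAS}+X_E(0)-X_A(q)+\tilde h_A(q)-\tilde h_E(q).\tag{2.18}$$

## 3. Results and Discussions

First we consider cases in which the two-body model is solvable. Take $\Delta_{SAS}=0$, fill one layer, and move a single electron to the other. There is one such state at each momentum, so it is an exact eigenstate [17], with dispersion $X_E(0)-X_E(q)$. Thus (2.14) and (2.17) give the *exact* first-order correction to the exciton dispersion for all $d$ and $q$. At $d=0$ and $q\to\infty$ the energy is $\sqrt{\pi/2}-0.586\kappa$ (Appendix B), consistent with the coefficient $-0.58$ of Ref. [15].

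Next we consider the balanced system at small $d$. Within a layer only odd pseudopotentials act, and $\mathcal H$ multiplies the $m$-th pseudopotential by $(-1)^m$. We may therefore replace $\mathcal HP_A$ by $-P_A$ in (2.14), which gives

$$\delta h_A\to-W_A-\sum_n\gamma_n(q^nh_A-F_n^A)^2-h_E^2\,g(q^2/2).\tag{3.1}$$

The contact interaction $h=e^{-q^2/2}$ has $F_n=q^nh$, and $f_{nm}=0$ for $m>0$. Adding it to $h_A$ changes neither the odd part of (3.1) nor $\delta h_E$, as the Pauli principle demands.

Now $h_A-h_E=d\,e^{-q^2/2}+O(d^2)$, and $\delta h_A=\delta h_E$ when $h_A=h_E$. It follows that $\tilde H$ differs from the model with the SU(2) invariant interaction $\tilde h_E$ only at order $d^2$, the $\kappa$ terms included.

In that model the FOS and one-exciton states are exact, and $\omega=a(q)$. First-order perturbation theory in the difference gives $\omega=(a+b)/2$. At fixed $\Delta_{SAS}>0$ this agrees with (2.16) up to terms of order $d^4$. The RPA spectrum with $\tilde h$ is therefore correct through order $d^3$.

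For $\Delta_{SAS}=0$ we have $a\simeq Dq^2$ and $b\simeq\Gamma$ at long wave length, so the velocity is $v=\sqrt{D\Gamma}$. Appendix B gives, to leading order in $d$,

$$D=\frac14\sqrt{\frac\pi2}-\kappa\left(\frac{5\pi}{16}-\ln2+\frac\zeta4\right),\qquad\Gamma=\frac{d^2}2\left(\sqrt{\frac\pi2}-\kappa\zeta\right),\tag{3.2}$$

where $\zeta=0.2062$ is defined by the series (B.6). Hence

$$v=\frac{\sqrt\pi}4\,d\left[1-\sqrt{\frac8\pi}\left(\frac{5\pi}{16}-\ln2+\frac\zeta2\right)\kappa\right]=\frac{\sqrt\pi}4\,d\,(1-0.625\,\kappa).\tag{3.3}$$

Here the RPA is the linear spin wave theory of a weakly anisotropic ferromagnet. By the usual power counting, its corrections are of relative order $\Gamma/D\sim d^2$, up to a logarithm, so they do not affect (3.3).

At $\kappa=0.5$ the first-order term lowers the velocity by about 30%. The processes retained in Ref. [8] contribute only $-0.033\kappa$ to $D$, out of the total $-0.340\kappa$.

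The value of $D$ at $d=0$ can be compared with the skyrmion pair gap of Ref. [16], which should equal $2D$. We find $2D=\frac12\sqrt{\pi/2}-(\pi/8+0.288)\kappa$. The term $\pi/8$ agrees with that work, but the remainder is given there as 0.382. We have not located the origin of this difference. A second derivation in Appendix B, which does not use (2.14), reproduces our value.

Finally we turn to the RPA phase boundary, defined by $\min_qb(q)=0$. We write $b=b_0+\kappa b_1$, where

$$b_1=(1-\mathcal H)\delta h_A(q)-\delta h_E(q)+\mathcal H\delta h_E(0).\tag{3.4}$$

Since $b_0$ is stationary at the roton wave number $q_c$, the critical splitting moves by $-\kappa b_1(q_c)$ along the whole boundary.

At the end $\Delta_{SAS}=0$ we have $d_c=1.175$, $q_c\simeq1.32$ and $\partial b_0/\partial d=-0.207$. Table I lists the terms of (3.4) at this point.

**Table I.** Contributions of the four terms of (2.14) at $d=1.175$, $q^2=1.75$.

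| Term | $(1-\mathcal H)\delta h_A(q)$ | $\delta h_E(q)$ | $\mathcal H\delta h_E(0)$ |
|---|---|---|---|
| $-W$ | 0.0251 | −0.0034 | −0.0152 |
| $\mathcal HP$ | −0.0815 | −0.0031 | 0 |
| $2hy$ | 0.0582 | 0.0458 | 0.1099 |
| last term | 0.1024 | −0.0466 | −0.2196 |
| Sum | 0.1042 | −0.0073 | −0.1249 |

The result is $b_1=-0.013$, so that

$$d_c=1.175-0.06\,\kappa\qquad(\Delta_{SAS}=0).\tag{3.5}$$

At the other end, $d\to\infty$, the interaction $h_E$ drops out and $q_c=1.57$. The first two terms of (3.1) then contribute 0.031 and 0.032 to $b_1$, and

$$\Delta_{SAS}^c=0.557-0.06\,\kappa\qquad(d\to\infty).\tag{3.6}$$

The FOS state is stable for $d<d_c$ and for $\Delta_{SAS}>\Delta_{SAS}^c$. The stabilization reported in Ref. [8] therefore survives at strong tunnelling, but it is reversed at weak tunnelling. By continuity the shift changes sign at some point on the boundary.

Table I shows the reason. Mixing weakens the intralayer exchange that drives the instability (first column). It also weakens the interlayer exchange field that protects the FOS state (last column). The second effect is slightly larger near $d=1.2$, and it disappears at large $d$.

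In summary, first-order Landau level mixing at $\nu=1$ amounts to the replacement $h\to\tilde h$. This reduction and the exciton dispersion involve no approximation other than the expansion in $\kappa$. Equation (3.3) uses, in addition, the spin wave expansion at small $d$.

Equations (3.5) and (3.6) hold within the RPA, whose instability need not coincide with the true transition [7]. We have not determined the shift of the true transition. By (2.13), however, the exact first-order energy shift is $\kappa$ times the expectation value of $U[\delta h]$. It can thus be found from pair correlation functions at $\kappa=0$, with no three-body calculation.

## Appendix A

Here we give the expressions used for Table I. Let $c_n=4^{-n}\binom{2n}n$ and $x=q^2/2$. For the interaction (2.3),

$$F_n^A=\sqrt{\frac\pi2}\,c_nq^n\,{}_1F_1(n+\tfrac12;n+1;-x),\qquad y=\sqrt{\frac\pi2}\sum_{j\ge1}(-1)^{j-1}\frac{c_jx^j}{j!}\sum_{i=1}^j\frac1i,\tag{A.1}$$

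$$f_{nm}^A=\frac{\sqrt\pi}2c_nc_m\binom{n+m}m^{-1/2},\qquad f_{nm}^E=\binom{n+m}m^{1/2}\sum_{i=0}^m(-1)^i\binom mi\frac{\mu_{2n+2i}}{(n+i)!}.\tag{A.2}$$

The moments $\mu_j=\int_0^\infty k^je^{-k^2-kd}dk$ obey $2\mu_{j+1}=j\mu_{j-1}-d\mu_j+\delta_{j0}$. As a check, $\sum_n(f_{nm}^A)^2/n$ equals 0.3457, 0.0328 and 0.0055 for $m=0,1,3$, in agreement with Ref. [10].

For $\mathcal HP_\alpha=\langle g(w/2)\delta_{\mathbf q}\rangle_{\alpha\alpha}$ we use elliptic coordinates with foci at $\mathbf k=0$ and $\mathbf k=\mathbf q$. Then $d^2k/kk'=d\xi\,d\eta$, $k+k'=q\cosh\xi$, and $w=(q^2/4)(\sinh\xi-i\sin\eta)^2$. This gives

$$\mathcal HP_E(q)=e^{-x}\int_0^\infty d\xi\int_0^{2\pi}\frac{d\eta}{2\pi}\,e^{-qd\cosh\xi-\mathrm{Re}\,w}\,g(w/2),\tag{A.3}$$

and $\mathcal HP_A$ follows by setting $d=0$.

At $d=1.175$ and $q^2=1.75$ the ingredients are:

- $h_A=0.3151$, $h_E=0.0666$, $g(x)=1.1107$, $y=0.3438$.
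- $P_A=0.1089$, $\mathcal HP_A=0.0274$, $\mathcal HP_E=-0.0031$.
- $U^A_m=0.01908,\ 0.00298,\ 0.00115,\ 0.00060$ for $m=1,3,5,7$.
- $U^E_m=0.01155,\ 0.00603,\ 0.00327,\ 0.00196,\ 0.00129$ for $m=0,\dots,4$.
- $\mathcal H(h_Ay)=0.0792$, $\mathcal H(h_A^2g)=0.1735$, $\mathcal H(h_E^2g)=0.0441$.
- At zero wave number, $\mathcal H(h_Ey)=0.05495$ and $\mathcal H(h_Ah_Eg)=0.1098$.

The numbers in this paper were evaluated by hand, from series and by the trapezoidal rule. From a comparison of alternative evaluations we estimate the error in $b_1$ at this point to be below $10^{-3}$.

## Appendix B

In the long wave length limit, (2.17) and (2.18) give

$$D=\frac14\int_0^\infty q^3\tilde h_E\,dq,\qquad\Gamma=(1-\mathcal H)(\tilde h_A-\tilde h_E)\big|_{q=0}.\tag{B.1}$$

We denote the coefficients of $\kappa$ by $D_1$ and $\Gamma_1$. Brackets without subscripts mean $\langle\cdot\rangle_{AA}$.

Integrating at fixed $t=kk'$ and using the Bessel recurrences, we find

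$$\frac{\langle w^ne^{-i\phi}\rangle}{n!}=I_n\equiv\frac1{n!}\int_0^\infty t^nK_0(t)J_n(t)\,dt,\qquad\frac{\langle2\mathbf k\cdot\mathbf k'\,w^ne^{-i\phi}\rangle}{n!}=2nI_n,\tag{B.2}$$

$$\frac{\langle(k^2+k'^2)w^ne^{-i\phi}\rangle}{n!}=M_n\equiv2(2n+1)I_n-2(n+1)I_{n+1},\qquad\frac{\langle k^2w^n\delta_0\rangle}{n!}=\frac12.\tag{B.3}$$

The integral $I_n$ is a standard hypergeometric one, and Euler's representation gives

$$I_n=\frac{c_np_n}2,\qquad p_n=\int_0^1\frac{t^n\,dt}{\sqrt{t(1-t)(2-t)}}.\tag{B.4}$$

Here $p_0=2.622058$, $p_1=p_0-\pi/p_0$, and $(n+\frac32)p_{n+2}=3(n+1)p_{n+1}-(2n+1)p_n$.

The generating function $\sum_{n\ge0}2I_nz^n=\int_0^1[t(1-t)(2-t)(1-zt)]^{-1/2}dt$ equals $\pi$ at $z=1/2$. As $z\to1$ it behaves as $-\ln(1-z)+3\ln2$. Therefore

$$\sum_{n\ge1}(1-2^{-n})\Big(\frac1n-2I_n\Big)=\pi-4\ln2.\tag{B.5}$$

The only other sum needed is

$$\zeta=\sum_{n\ge2}(1-2^{1-n})\frac{M_n-1}n=0.2062.\tag{B.6}$$

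The first values are $M_2=1.1895$, $M_3=1.1367$ and $M_4=1.1070$, and $M_n-1\sim1/2n$ at large $n$.

At $d=0$, the four terms of $\delta h_E$ contribute to (B.1), in order,

$$D_1=-\frac14\sum_n\frac{1-2^{-n}}n(M_n-2nI_n)-\frac\pi{16}+\frac14\sum_n\frac{M_n}{2^nn}-\frac14\sum_n\frac1{2^nn}.\tag{B.7}$$

By (B.5) and (B.6) this is $D_1=\ln2-5\pi/16-\zeta/4$. In the same way,

$$\mathcal H\delta h_E(0)=-\mathrm{Li}_2(\tfrac12)-\sum_n(1-3\cdot2^{-n})\frac{I_n}n=-0.586,$$

which is the value quoted in §3.

For $\Gamma$, put $\Lambda=\delta_0-e^{-i\phi}$. Inserting (2.14) in (B.1) gives, for any $d$,

$$\Gamma_1=-\big\langle\Lambda[g(w)-g(w/2)]\big\rangle_{AA-EE}+2\big\langle\Lambda g(w/2)\big\rangle_{AA-AE},\tag{B.8}$$

where a difference of subscripts denotes the difference of the brackets. Now expand

$$h_A-h_E=d\,e^{-k^2/2}-\tfrac12d^2k^2h_A+\cdots.$$

The Gaussian is annihilated by $\Lambda$, because its $F_n$ equals $k^ne^{-k^2/2}$. By (B.3) the next term gives

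$$\Gamma_1=d^2\big\langle k^2\Lambda[g(w)-2g(w/2)]\big\rangle=-\zeta d^2/2.\tag{B.9}$$

This completes the derivation of (3.2).

We close with the second derivation of $D_1$, which uses a sum rule of the Edwards–Fisher type [18]. Let $|\psi\rangle$ be the exact polarized ground state at $d=0$, with energy $E$. The operator $\tau_{\mathbf q}$ commutes with the kinetic energy and displaces an electron by the distance $q$. Expanding about the state $\sum_j\sigma_j^-\tau_{\mathbf q}^{(j)}|\psi\rangle$ to second order in $q$ gives

$$D=\frac1{4N}\sum_{i\ne j}\langle\psi|\nabla^2V(r_{ij})|\psi\rangle-\langle\Phi|(H-E)^{-1}|\Phi\rangle,\qquad|\Phi\rangle=\frac1{\sqrt N}\sum_{i\ne j}\sigma_j^-\,\partial_xV(\mathbf r_j-\mathbf r_i)|\psi\rangle.\tag{B.10}$$

In the filled level, the guiding centre operators of (2.7) and (2.8) have expectation values $\Lambda$ and $1-\Lambda$ per electron. The second-order ground state energy per electron is thus $-\frac\kappa2\langle\Lambda[g(w)-2g(w/2)]\rangle$. Varying $V$ by a multiple of $\nabla^2V$ in this expression shows that the first term of (B.10) has the correction $-\kappa\zeta/4$. The second term is

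$$\langle\Phi|(H-E)^{-1}|\Phi\rangle=\frac\kappa2\Big\langle\mathbf k\cdot\mathbf k'\big\{\Lambda[g(w)-g(w/2)]+g(w/2)\big\}\Big\rangle=\kappa\Big(\frac\pi4-\ln2+\frac\pi{16}\Big),\tag{B.11}$$

by (B.2), (B.3) and (B.5). Together these reproduce $D_1$.

## References

1. I. B. Spielman, J. P. Eisenstein, L. N. Pfeiffer and K. W. West: Phys. Rev. Lett. **87** (2001) 036803.
2. K. A. Lin, K. Watanabe, T. Taniguchi, A. H. MacDonald and E. Tutuc: arXiv:2612.49344.
3. H. A. Fertig: Phys. Rev. B **40** (1989) 1087.
4. A. H. MacDonald, P. M. Platzman and G. S. Boebinger: Phys. Rev. Lett. **65** (1990) 775.
5. K. Moon et al.: Phys. Rev. B **51** (1995) 5138.
6. Y. N. Joglekar and A. H. MacDonald: arXiv:cond-mat/0105620.
7. S. Das Sarma and Y.-Z. Chou: arXiv:2610.22037.
8. O. Narikiyo and D. Yoshioka: *Excitation Spectrum of a Double Quantum Well System in a Strong Magnetic Field*, arXiv (February 1993).
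9. W. Bishara and C. Nayak: arXiv:0906.2516.
10. I. Sodemann and A. H. MacDonald: arXiv:1302.3896.
11. G. Murthy and R. Shankar: Phys. Rev. B **65** (2002) 245309; M. R. Peterson and C. Nayak: Phys. Rev. B **87** (2013) 245129; S. H. Simon and E. H. Rezayi: arXiv:1303.2809; B. Yang: arXiv:1806.02451.
12. *Landau-level mixing and Pfaffian pairing in multicomponent quantum wells*, arXiv:2612.28811.
13. M. R. Peterson, K. Park and S. Das Sarma: Phys. Rev. Lett. **101** (2008) 156803.
14. G. J. Sreejith, Y. Zhang and J. K. Jain: arXiv:1707.08830; B. Kuśmierz, G. J. Sreejith and A. Wójs: arXiv:1902.04477.
15. S. L. Sondhi, A. Karlhede, S. A. Kivelson and E. H. Rezayi: Phys. Rev. B **47** (1993) 16419.
16. S. Dickmann: arXiv:cond-mat/0107272.
17. C. Kallin and B. I. Halperin: Phys. Rev. B **30** (1984) 5655.
18. D. M. Edwards and B. Fisher: J. Phys. (Paris) Colloq. **32** (1971) C1-697.
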